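\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{main}{Theorem}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\Iab}{\mathcal I_{ab}^\sigma}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ov}{\overline}

\begin{document}

\title[Abelian subalgebras in periodic gradings]{Sphericity, complexity and orbit closures for abelian subalgebras in periodic gradings}
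\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g=\bigoplus\g_j$ be the grading of a simple Lie algebra defined by an automorphism of any finite order $m$, and let $\fa\subset\g_1$ be an abelian subalgebra stable under a Borel subgroup $B_0\subset G_0$. We prove that $G_0\fa$ is spherical whenever $m\neq2$, and we compute its complexity when $m=2$. We show that there is at most one minimal $\fa$ meeting a non-spherical $G$-orbit, and we read its existence from the Kac coordinates. We also determine the dimensions and the closure order of the $B_0$-orbits in $\fa$.
\end{abstract}
\keywords{Spherical variety, nilpotent orbit, periodic grading, Bruhat order}
\maketitle

\section{Introduction}

Let $\g$ be a simple complex Lie algebra with adjoint group $G$. An automorphism $\sigma$ of order $m\ge1$, together with a primitive $m$-th root of unity, defines a grading $\g=\bigoplus_{j\in\Z/m}\g_j$. Let $G_0\subset G$ be the connected subgroup with Lie algebra $\g_0$, and fix a Borel subgroup $B_0\subset G_0$. We denote by $\Iab$ the set of $B_0$-stable abelian subalgebras of $\g$ contained in $\g_1$. Such an $\fa$ is called \emph{$G$-spherical} if $Gx$ is spherical for every $x\in\fa$; \emph{$G_0$-spherical} is defined likewise. The \emph{height} $\hgt(x)$ of a nilpotent element is the largest $n$ with $\ad(x)^n\ne0$. By \cite[Theorem 3.1]{Pa1}, $Gx$ is spherical if and only if $\hgt(x)\le3$.

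For $m=1$ the elements of $\Iab$ are the abelian ideals of a Borel subalgebra. They are all spherical \cite{PR}, and their Borel orbits were listed in \cite{Pa3}. The closure order was found in \cite{GM} for abelian nilradicals and in \cite{GMMP} in general; see \cite{GMP2} for an extension to the adjoint orbits of height two.

For $m=2$, Panyushev found non-spherical subalgebras and determined the involutions that admit them (see \cite[Theorem 6.5]{GMP}). Gandini, M\"oseneder Frajria and Papi \cite{GMP} parametrized the $B_0$-orbits in $\fa$ for every $m$. Their other results concern involutions only. They proved that $\hgt(x)\le4$ on $\fa$, that $G$-sphericity and $G_0$-sphericity agree, and that the non-spherical subalgebras are those containing a certain $\ov\fa$. They also showed that one particular saturation $G_0\fa_p$ has complexity one.

This paper removes the restriction on $m$, and goes further in three ways which appear to be new for involutions as well.
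\begin{enumerate}
\item[i)] The complexity of $G_0\fa$ is computed for every $\fa$.
\item[ii)] A smallest subalgebra is attached to every orbit that meets some $\fa$.
\item[iii)] The closure order on the $B_0$-orbits in $\fa$ is determined.
\end{enumerate}

In the statements, $\g_j(i)$ is the $i$-eigenspace in $\g_j$ of a characteristic $h\in\g_0$ of the nilpotent element under consideration.

\begin{main}\label{A}
Let $\sigma$ have any order $m$, let $\fa\in\Iab$ and let $x\in\fa$.
\begin{enumerate}
\item[i)] We have $\hgt(x)\le4$. If $\hgt(x)=4$, then $m$ is even and the image of $\ad(x)^4$ is a line in $\g_{2+m/2}$. In particular, $\fa$ is $G$-spherical if $m$ is odd.
\item[ii)] The orbit $G_0x$ is spherical unless $m=2$ and $\hgt(x)=4$. In that case its complexity is
\[1+\tfrac12n_\ell+n_s,\]
where $n_\ell$ and $n_s$ count the long and the short weights of $\g_1(3)$.
\item[iii)] Either all elements of $\Iab$ are $G$-spherical, or there is a unique $\ov\fa\in\Iab$ such that the ones which are not $G$-spherical are exactly those containing $\ov\fa$.
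\end{enumerate}
\end{main}

Part iii) for $m=2$ is \cite[Theorem 6.7]{GMP}, which we quote. For $m>2$, Theorem \ref{crit} decides the alternative from the Kac coordinates of $\sigma$. Height four occurs for every even $m$ (Example \ref{sl3}). Thus the two notions of sphericity always agree for $m$ odd or $m=2$, and can differ for every other $m$. For involutions the complexity is unbounded (Example \ref{sym}).

The subalgebra $\ov\fa$ comes from a general construction.

\begin{main}\label{B}
A nilpotent $G_0$-orbit $\cO\subset\g_1$ meets some element of $\Iab$ if and only if $\g_2(i)=0$ for all $i\ge4$. In this case there is an explicit $\fa_\cO\in\Iab$ such that $G_0\fa_\cO=\ov\cO$ and such that $\fa\in\Iab$ meets $\cO$ if and only if $\fa\supset\fa_\cO$.
\end{main}

The weights of $\g_1$ can be viewed as real roots of an affine root system. To an orthogonal set $S$ of weights of $\fa$ we attach the sum $x_S$ of the corresponding weight vectors, and the product $\tau_S$ of the corresponding affine reflections.

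\begin{main}\label{C}
Let $\sigma$ have any order and let $R,S$ be orthogonal sets of weights of $\fa\in\Iab$. Then $B_0x_R\subset\ov{B_0x_S}$ if and only if $\tau_R\le\tau_S$ in the Bruhat order. Moreover $\dim B_0x_S=\frac12(\ell(\tau_S)+|S|)$.
\end{main}

For $m=1$ this is the main theorem of \cite{GMMP} in characteristic zero. From that paper, which builds on \cite{GM,RS}, we take the involutions $\tau_S$, the exponential map to the Kac--Moody group and the division of descents into two kinds. Our induction runs over all $\lambda$-minuscule elements and uses only the Bruhat decomposition and root strings.

Theorem \ref{C} is proved in Section \ref{s3}, and parts i) and ii) of Theorem \ref{A} in Sections \ref{s4} and \ref{s5}. Section \ref{s6} contains Theorem \ref{B} and part iii). Assuming $\g$ simple is harmless: if $\sigma$ permutes $r$ simple ideals cyclically, projection to one of them replaces $\sigma$ by an automorphism of order $m/r$.

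\section{Setup}

Fix a maximal torus $T_0\subset B_0$, with Lie algebra $\ft_0$ and Weyl group $W_0$. The centralizer of $\ft_0$ is a Cartan subalgebra of $\g$. The nonzero $\ft_0$-weights of $\g$ form an irreducible, possibly non-reduced, root system $\Phi$. Its elements of maximal length are called \emph{long}, and we normalize the invariant form so that they have squared length $2$. We identify $\ft_0$ with its dual, so that $\mu^\vee=2\mu/(\mu,\mu)$. The word \emph{dominant} always refers to $B_0$.

\subsection{Nilpotent elements of $\g_1$}
We recall some facts from \cite{Vi2} and \cite[Section 5]{Pa2}. A nilpotent $x\in\g_1$ lies in an $\mathfrak{sl}_2$-triple $(x,h,y)$ with $h\in\g_0$ and $y\in\g_{-1}$. The element $h$ is a \emph{characteristic} of $x$. The orbits $G_0x$ and $G_0h$ determine each other, so $G_0x$ has a unique dominant characteristic in $\ft_0$. The height of $x$ is the largest $i$ with $\g(i)\ne0$.

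Let $L\subset P\subset G_0$ be the connected subgroups with Lie algebras $\fl=\g_0(0)$ and $\g_0(\ge0)$. Then $P$ contains the stabilizer of $x$, the orbit $Lx$ is open in $\g_1(2)$, and $Px$ is open in $\g_1(\ge2)$. Hence $\ov{G_0x}=G_0\,\g_1(\ge2)$.

The \emph{complexity} $c_{G_0}(X)$ is the least codimension of a $B_0$-orbit in $X$. The following lemma is standard (cf.\ \cite{Pa2}).

\begin{lemma}\label{std}
If $Gx$ is spherical, then so is $G_0x$. In general $c_{G_0}(G_0x)=c_L(\g_1(\ge2))$.
\end{lemma}
\begin{proof}
Choose a $\sigma$-stable Borel subalgebra $\fb$ with $\fb\cap\g_0=\fb_0$. For $v\in\g_1$ we have $[\fb,v]\cap\g_1=[\fb_0,v]$. So every $B_0$-orbit in $Bv\cap\g_1$ is open in it, and there are finitely many of them. A spherical orbit contains finitely many $B$-orbits \cite{Br,Vi1}, which gives the first claim.

For the second, $G_0x\simeq G_0\times_PPx$ has the open subset $U^-\times Px$, where $U^-$ is the unipotent radical of the parabolic subgroup opposite to $P$. This subset is stable under the Borel subgroup $U^-B_L$, for any Borel subgroup $B_L\subset L$.
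\end{proof}

\subsection{The affine root system}
Our reference is \cite[Chapters 6 and 8]{Kac}. Let $\hg$ be the affine Kac--Moody algebra built on $\bigoplus_{j\in\Z}z^j\otimes\g_j$, and let $\widehat W$ be its Weyl group. A root $\beta$ has a \emph{degree} $\deg\beta\in\Z$ and a restriction $\ov\beta$ to $\ft_0$. It is real if and only if $\ov\beta\ne0$, and we then say that $\beta$ lies \emph{above} $\ov\beta$. We put $(\beta,\eta)=(\ov\beta,\ov\eta)$ and $\beta^\vee=2\beta/(\beta,\beta)$, and we write $r_\beta$ for the reflection and $e_\beta$ for a root vector. We identify $\g_1$ with $z\otimes\g_1$, and its nonzero weights with the real roots of degree one.

A root is \emph{positive} if it has positive degree, or has degree zero and is \emph{not} a root of $\fb_0$. Let $\alpha_0,\dots,\alpha_n$ be the simple roots, and let $s_i=\deg\alpha_i$ be the Kac coordinates. Let $k$ be the order of $\sigma$ modulo inner automorphisms and $\delta$ the least positive imaginary root. If $a_i^\vee$ are the dual labels, then
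\begin{equation}\label{delta}
k\delta=\sum a_i^\vee\alpha_i^\vee,\qquad \deg(k\delta)=m.
\end{equation}
We use the usual properties of root strings, and the following facts.
\begin{enumerate}
\item[(R1)] If $\beta$ is real, then $\dim\hg_\beta=1$, and $[\hg_\beta,\hg_\eta]\ne0$ whenever $\eta$ and $\beta+\eta$ are roots.
\item[(R2)] The degrees of the roots above $\mu\in\Phi$ form a coset of $d_\mu\Z$, where $d_\mu=m$ if $\mu$ is long and $d_\mu=m/k$ otherwise. If $k>1$, $\mu$ is long, and $\mu'$ is neither long nor proportional to $\mu$, then $(\mu,\mu'^\vee)\in\{0,\pm k\}$.
\item[(R3)] A finite set of positive real roots equals $N(w)=\{\beta>0\mid w^{-1}\beta<0\}$ for some $w\in\widehat W$ if and only if it and its complement among the positive roots are closed under root addition.
\end{enumerate}

\subsection{Minuscule elements}
Let $\lambda$ be an additive $\Z$-valued function on the root lattice. An element $w$ is \emph{$\lambda$-minuscule} if $\lambda=1$ on $N=N(w)$; the notion is due to Peterson (cf.\ \cite{St}). We then put $\fa_w=\bigoplus_{\beta\in N}\hg_\beta$. Applying $w^{-1}$ gives the following two properties.
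\begin{enumerate}
\item[(M1)] A sum of two elements of $N$ is never a root. Hence $\fa_w$ is abelian, $(\beta,\beta')\ge0$ on $N$, and orthogonal elements of $N$ are strongly orthogonal.
\item[(M2)] A positive root belongs to $N$ if it is a sum of elements of $N$ minus a sum of positive roots not in $N$.
\end{enumerate}
For an orthogonal subset $S\subset N$ we set
\[x_S=\sum_{\gamma\in S}e_\gamma,\qquad \tau_S=\prod_{\gamma\in S}r_\gamma,\qquad \ell^*(S)=\tfrac12(\ell(\tau_S)+|S|).\]

Let $\fa\in\Iab$. It has no zero weight \cite[Section 3]{GMP}, so it is the sum of the root spaces indexed by a set $N(\fa)$ of real roots of degree one. By (R1), no sum of two elements of $N(\fa)$ is a root. If $\beta\in N(\fa)$ is a sum of two positive roots, one of them has degree zero, and the other lies in $N(\fa)$ by (R1) and $B_0$-stability. Thus $\fa=\fa_w$ for a $\deg$-minuscule $w$, as in \cite{CMP} for $m=2$.

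If $S\subset N(\fa)$ is orthogonal, then $h_S=\sum_{\gamma\in S}\ov\gamma^\vee$ is a characteristic of $x_S$, and $T_0x_S$ consists of all elements with support $S$. We rely on the following result, which is proved in \cite{GMP} for every $m$.

\begin{theorem}[{\cite[Theorem 3.1]{GMP}}]\label{orb}
Every $B_0$-orbit in $\fa\in\Iab$ contains $x_S$ for exactly one orthogonal subset $S\subset N(\fa)$.
\end{theorem}

\section{Closures of the $B_0$-orbits}\label{s3}

In this section $w$ is any $\lambda$-minuscule element and $N=N(w)$. Let $\mathcal G$ be the group of automorphisms of $\hg$ generated by the adjoint torus and the real root subgroups $U_\beta=\exp\ad\hg_\beta$. Let $\cB$ be generated by the torus and the $U_\beta$ with $\beta<0$, and let $G_\beta=\langle U_\beta,U_{-\beta}\rangle$.

We use the following standard facts \cite[Chapters VI--VII]{Ku}. The group $\cB$ belongs to a Tits system with Weyl group $\widehat W$. The Schubert variety $X_\tau=\bigcup_{\tau'\le\tau}\cB\tau'\cB/\cB$ is closed in $\mathcal G/\cB$, and the complement of its open cell is the zero locus of a section of a line bundle. For a simple root $\alpha$, the group $\cB$ is the product of the torus, $U_{-\alpha}$ and a normal subgroup $\mathcal U^\alpha$ which is normalized by $G_\alpha$.

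A simple root $\alpha$ is a \emph{descent} of an involution $\tau$ if $\tau\alpha<0$. Given $\alpha$, we write $\tau^-$ for the shortest element of $\langle r_\alpha\rangle\tau\langle r_\alpha\rangle$. The map $\tau\mapsto\tau^-$ preserves the Bruhat order (apply \cite[Proposition 2.5.1]{BB} on both sides).

\subsection{Descents outside $N$}

\begin{lemma}\label{string}
Let $\alpha\notin N$ be simple and let $\gamma\in N$ satisfy $(\gamma,\alpha)>0$. Then $\lambda(\alpha)=0$, $(\alpha,\gamma^\vee)=1$, $\gamma+\alpha$ is not a root, and the $\alpha$-string through $\gamma$ lies in $N$.
\end{lemma}
\begin{proof}
Every root $i\gamma-j\alpha$ with $i\ge1$ and $j\ge0$ is positive, so it lies in $N$ by (M2). Taking $\gamma-\alpha$ gives $\lambda(\alpha)=0$, and therefore $i=1$ for all these roots. Taking $-r_\gamma\alpha$ gives $(\alpha,\gamma^\vee)=1$. If $\gamma+\alpha$ were a root, so would be $-r_\gamma(\gamma+\alpha)=2\gamma-\alpha$.
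\end{proof}

\begin{lemma}\label{desc}
Let $S\subset N$ be orthogonal and let $\alpha\notin N$ be a descent of $\tau_S$. Then $\lambda(\alpha)=0$, and the $\alpha$-strings through the elements of $S$ lie in $N$. These strings contain an orthogonal set $S^-$ such that $\tau_{S^-}=\tau_S^-$, $\ell^*(S^-)=\ell^*(S)-1$, and $G_\alpha x_S$ contains an element with support $S^-$.
\end{lemma}
\begin{proof}
Put $c_\gamma=(\alpha,\gamma^\vee)$. The root $\eta=-\tau_S\alpha=\sum c_\gamma\gamma-\alpha$ is positive, so $c_{\gamma_0}>0$ for some $\gamma_0\in S$, and Lemma \ref{string} applies to $\gamma_0$.

Let $\gamma\in S\setminus\{\gamma_0\}$. If $\gamma-\alpha$ were a root, it would lie in $N$ and have negative product with $\gamma_0$, against (M1). So $\gamma$ is the bottom of its string, and $c_\gamma\le0$. Suppose that $\gamma+j\alpha$ is a root with $j\ge1$, so that $c_\gamma<0$. This root has positive product with $\gamma_0$. Hence $\varepsilon=\gamma_0-\gamma-j\alpha$ is a root or zero, and $\lambda(\varepsilon)=0$. We have
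\[\varepsilon=\eta+\Big(\sum_{\gamma'\ne\gamma_0}|c_{\gamma'}|\gamma'-\gamma\Big)-(j-1)\alpha,\]
so the coefficients of $\varepsilon$ on the simple roots other than $\alpha$ are nonnegative. Also $\varepsilon\ne-\alpha$, because $\gamma_0+\alpha$ is not a root. Thus $\varepsilon$ is zero or a positive root outside $N$, and $\gamma+j\alpha=\gamma_0-\varepsilon\in N$ by (M2).

If $\eta\ne\alpha$, then $\ell(r_\alpha\tau_Sr_\alpha)=\ell(\tau_S)-2$ and we take $S^-=r_\alpha S$.

If $\eta=\alpha$, applying $\lambda$ shows that $2\alpha=\gamma_0-\gamma_1$ for some $\gamma_1\in S$, and that the other elements of $S$ have trivial strings. The string $\gamma_1,\gamma_1+\alpha,\gamma_0$ spans the adjoint representation of $G_\alpha$. In it $e_{\gamma_0}+e_{\gamma_1}$ is semisimple, hence conjugate to a multiple of $e_{\gamma_1+\alpha}$. Let $S^-$ be obtained from $S$ by replacing $\gamma_0,\gamma_1$ with $\gamma_1+\alpha$. Since $r_{\gamma_0}r_{\gamma_1}=r_\alpha r_{\gamma_1+\alpha}$, we get $\tau_{S^-}=r_\alpha\tau_S=\tau_Sr_\alpha$, as required.
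\end{proof}

\subsection{A stratification of $\fa_w$}
For an orthogonal $S\subset N$ consider the locally closed set
\[\Omega_S=\Omega_S(w)=\{x\in\fa_w\mid \exp\ad x\in\cB\tau_S\cB\}.\]
It contains every element with support $S$. Indeed, the groups $G_\gamma$ with $\gamma\in S$ commute, and a nontrivial element of $U_\gamma$ lies in $U_{-\gamma}\dot r_\gamma U_{-\gamma}$ for a representative $\dot r_\gamma\in G_\gamma$.

\begin{proposition}\label{strata}
The sets $\Omega_S$ form a partition of $\fa_w$, and $\Omega_S$ is irreducible of dimension $\ell^*(S)$.
\end{proposition}
\begin{proof}
We argue by induction on $\ell(w)$, for all $\lambda$ at once. Let $\alpha\in N$ be simple, put $r=r_\alpha$, and choose a representative $\dot r\in G_\alpha$. Then $w'=rw$ is $(\lambda\circ r)$-minuscule, with $N(w')=r(N\setminus\{\alpha\})$. Each $x\in\fa_w$ can be written uniquely as $\dot r(te_{-\alpha}+x')$ with $x'\in\fa_{w'}$. Put $\pi(x)=x'$ and $g_t=\exp\ad(te_{-\alpha})\in\cB$. Then
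\[\exp\ad x=\dot r\,g_t\,\exp(\ad x')\,\dot r^{-1}.\]
Let $S\subset N\setminus\{\alpha\}$ be orthogonal, and put $\tau'=\tau_{rS}$ and $Z=\pi^{-1}(\Omega_{rS}(w'))$. By induction the sets $Z$ partition $\fa_w$, and $Z$ is irreducible of dimension $\ell^*(rS)+1$. By (M1), the coefficients in
\[\tau'\alpha=\alpha+\sum_{\gamma\in S}(\alpha,\gamma^\vee)\,r\gamma\]
are nonnegative, so $\tau'\alpha>0$.

Suppose that $\alpha$ is not orthogonal to $S$. Then $\tau'\alpha\ne\alpha$, so $\tau_S=r\tau'r$ has length $\ell(\tau')+2$. Therefore $\exp\ad x\in\cB\tau_S\cB$ for all $x\in Z$.

Suppose that $\alpha\perp S$. Then $\tau'=\tau_S$ fixes $\alpha$. For $x\in Z$ we can write $\exp\ad x'=v_1g_c\dot\tau'v_2$, with $v_i\in\mathcal U^\alpha$ and $\dot\tau'$ a representative of $\tau'$. Hence
\[\exp\ad x\in\cB\,(\dot rg_{t+c}\dot r^{-1})\,\tau'\,\cB.\]
For $t=-c$ this double coset is $\cB\tau_S\cB$. For all other $t$ it is $\cB r\tau'\cB=\cB\tau_{S\cup\{\alpha\}}\cB$. So $Z$ splits into a dense open part and a closed part which $\pi$ maps bijectively onto $\Omega_{rS}(w')$. The closed part is the zero locus of a section of a line bundle. Each of its components therefore has codimension one in $Z$ and dominates $\Omega_{rS}(w')$. By injectivity there is only one component.

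In every case the involutions $\tau$ occurring in $Z$ satisfy $\tau^-=\tau'$. So different sets $Z$ give different involutions, and the pieces just found are exactly the strata. Their dimensions are as stated.
\end{proof}

The proof also shows the following, for a simple root $\alpha\in N$, any orthogonal $S\subset N$, and $S'=r_\alpha(S\setminus\{\alpha\})$.
\begin{enumerate}
\item[($*$)] We have $\pi(\Omega_S)\subset\Omega_{S'}(w')$ and $\tau_{S'}=\tau_S^-$. If $\alpha$ is a descent of $\tau_S$, then $\ell^*(S')=\ell^*(S)-1$ and $\Omega_S$ is dense in $\pi^{-1}(\Omega_{S'}(w'))$.
\end{enumerate}

\begin{lemma}\label{sweep}
In the situation of Lemma \ref{desc}, $\ov{\Omega_S}$ is the closure of $G_\alpha\Omega_{S^-}$.
\end{lemma}
\begin{proof}
We first check that $G_\alpha\Omega_{S^-}\subset\fa_w$. Let $V$ be the sum of $\fa_w$ and the $\hg_\beta$ with $\beta<0$ and $\lambda(\beta)=1$. Let $\mathfrak q$ be the sum of the Cartan subalgebra and the $\hg_\beta$ with $\beta<0$ and $\lambda(\beta)=0$. By (M2), $V$ is $\mathfrak q$-stable. As $\alpha$ is simple and $\lambda(\alpha)=0$, the space $\mathfrak q\oplus\hg_\alpha$ is a subalgebra. By the Poincar\'e--Birkhoff--Witt theorem, its largest submodule in $V$ is
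\[V'=\{v\mid\ad(e_\alpha)^jv\in V\text{ for all }j\ge0\}.\]
The set $N'=\{\beta\in N\mid e_\beta\in V'\}$ consists of the roots whose $\alpha$-string lies in $N$.

Suppose that $\beta\in N'$ is a sum of positive roots $\beta_1+\beta_2$. One of them, say $\beta_1$, lies in $N$, so $\lambda(\beta_2)=0$. Then $\hg_{\beta_1}=[\hg_{-\beta_2},e_\beta]\subset V'$, that is, $\beta_1\in N'$. By (R3), $N'=N(w'')$ for a $\lambda$-minuscule $w''$. The space $\fa_{w''}$ is $G_\alpha$-stable, and $S^-\subset N'$. Now $\Omega_{S^-}(w'')$ is closed in the irreducible set $\Omega_{S^-}(w)$ and has the same dimension. So the two coincide, and $G_\alpha\Omega_{S^-}\subset\fa_{w''}$.

Since $G_\alpha\subset\cB\cup\cB r_\alpha\cB$, the irreducible set $G_\alpha\Omega_{S^-}$ is contained in $\bigcup_{\tau_R\le\tau_S}\Omega_R$. It contains $x_S$, so it meets the open subset $\Omega_S$ of this union. Hence it lies in $\ov{\Omega_S}$. Its closure strictly contains $\ov{\Omega_{S^-}}$, and so has dimension at least $\ell^*(S)$.
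\end{proof}

\begin{theorem}\label{bruhat}
For orthogonal $R,S\subset N$, we have $\Omega_R\subset\ov{\Omega_S}$ if and only if $\tau_R\le\tau_S$.
\end{theorem}
\begin{proof}
The condition is necessary because $X_{\tau_S}$ is closed. For the converse we use induction on $\ell^*(S)$, for all $(w,\lambda)$ at once. The case $S=\varnothing$ is trivial. Otherwise choose a descent $\alpha$ of $\tau_S$; then $\tau_R^-\le\tau_S^-$.

If $\alpha\in N$, induction and ($*$) give
\[\Omega_R\subset\pi^{-1}\big(\ov{\Omega_{S'}(w')}\big)=\ov{\Omega_S}.\]

Let $\alpha\notin N$. By Lemma \ref{sweep}, $\ov{\Omega_S}$ is $G_\alpha$-stable and contains $\Omega_{S^-}$. If $\alpha$ is not a descent of $\tau_R$, then $\tau_R=\tau_R^-\le\tau_{S^-}$ and induction applies directly. If it is a descent, induction gives $\Omega_{R^-}\subset\ov{\Omega_S}$, and we conclude by Lemma \ref{sweep} for $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
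The group $B_0$ acts on $\fa$ through elements of $\cB$, so it preserves each $\Omega_S$. By Theorem \ref{orb}, $\Omega_S=B_0x_S$. Now apply Proposition \ref{strata} and Theorem \ref{bruhat}.
\end{proof}

\section{Elements of height four}\label{s4}

Fix $\fa\in\Iab$ and an orthogonal $S\subset N(\fa)$, and grade $\g$ by $h=h_S$. For a real root $\beta$ put
\[c_\gamma(\beta)=(\beta,\gamma^\vee),\qquad\|\beta\|=\sum_{\gamma\in S}|c_\gamma(\beta)|,\qquad\nu(\beta)=\deg\beta-\tfrac12(\beta,h).\]
The first two quantities depend only on $\ov\beta$. The group $W_S=\langle r_\gamma\mid\gamma\in S\rangle$ preserves $\nu$ and changes the signs of the $c_\gamma$ arbitrarily.

Bessel's inequality reads $\sum_\gamma(\beta,\gamma^\vee)(\gamma,\beta^\vee)\le4$. Hence $\|\beta\|\le4$ and $\hgt(x_S)\le4$. If $(\beta,h)=4$, then all $c_\gamma(\beta)$ are nonnegative, $(\gamma,\beta^\vee)=1$ on $S_\beta=\{\gamma\mid c_\gamma(\beta)\ne0\}$, and Bessel's inequality is an equality. Thus
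\begin{equation}\label{bessel}
2\ov\beta=\sum_{\gamma\in S}c_\gamma(\beta)\,\ov\gamma,\qquad 2\ov\beta^\vee=\sum_{\gamma\in S_\beta}\ov\gamma^\vee.
\end{equation}
Finally, put $\beta^*=-\tau_S\beta$. Then $\nu(\beta^*)=-\nu(\beta)$, and $\ov{\beta^*}$ is obtained from $\ov\beta$ by changing the sign of its component orthogonal to $S$.

The next lemma adapts \cite[Proposition 2.2]{PR} and \cite[Lemma 6.2]{GMP}.

\begin{lemma}\label{key}
No real root satisfies both $\|\beta\|=4$ and $\nu(\beta)=0$.
\end{lemma}
\begin{proof}
Acting with $W_S$, we may assume that $(\beta,h)=4$ and $\deg\beta=2$. By \eqref{bessel}, $2\beta=\gamma_1+\gamma_2+\gamma_3+\gamma_4$, where each $\gamma\in S$ is listed $c_\gamma(\beta)$ times. Root strings show that $\beta-\gamma_i$ is a root, and that $\beta-\gamma_i-\gamma_j$ is a root or zero for $i\ne j$. It is not zero, by (M1). The roots $\beta-\gamma_1-\gamma_2$ and $\beta-\gamma_3-\gamma_4$ have degree zero and are opposite, so we may assume that the first is negative. Then $\beta-\gamma_1\in N(\fa)$ by (M2), and $\beta=(\beta-\gamma_1)+\gamma_1$ contradicts (M1).
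\end{proof}

\begin{theorem}\label{line}
If $\g(4)\ne0$, then $m$ is even and $\g(4)$ is a line in $\g_{2+m/2}$. Its weight $\theta$ is long.
\end{theorem}
\begin{proof}
Let $\mu$ be a weight of $\g(4)$ and let $\beta$ lie above $\mu$. By \eqref{bessel}, $\beta^*$ also lies above $\mu$, so $2\nu(\beta)\in d_\mu\Z$. By (R2) and Lemma \ref{key}, $\nu(\beta)\notin d_\mu\Z$. Therefore
\begin{equation}\label{half}
\nu\text{ maps the roots above $\mu$ onto }\tfrac12d_\mu+d_\mu\Z .
\end{equation}

Suppose that $\dim\g(4)>1$. As the top piece of a grading of a simple Lie algebra, $\g(4)$ is an irreducible $\g(0)$-module. So two of its roots, for the Cartan subalgebra centralizing $\ft_0$, differ by a root. Restricting to $\ft_0$, we obtain weights $\mu,\mu'$ of $\g(4)$ with $\mu-\mu'\in\Phi$. They are not proportional, and $(\mu,\mu')\ge0$ by \eqref{bessel}. If they were orthogonal, $\mu+\mu'$ would be a weight of $\g(8)=0$. So $(\mu,\mu')>0$, and after exchanging them we may assume that $|\mu|\ge|\mu'|$. Then $(\mu',\mu^\vee)=1$.

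Put $q=d_\mu/d_{\mu'}$. By (R2), either $q=1$ or $q=(\mu,\mu'^\vee)$. Choose $\beta,\beta'$ above $\mu,\mu'$ with $\nu(\beta)=d_\mu/2$ and $\nu(\beta')=d_{\mu'}/2$. Then $\varepsilon=\beta-q\beta'$ is a real root with $\nu(\varepsilon)=0$. By \eqref{bessel}, the $c_\gamma(\beta')$ add up to $2$ on $S_\beta$, and hence also to $2$ on $S\setminus S_\beta$. So
\[\|\varepsilon\|\ge|4-2q|+2q\ge4,\]
against Lemma \ref{key}.

Thus $\g(4)$ is a line. Its weight $\theta$ is the only point of $\Phi$ at which $h$ is maximal. It is therefore a vertex of the convex hull of $\Phi$, and so is long. Hence $d_\theta=m$. Since $\nu$ is an integer above $\theta$, the remaining claims follow from \eqref{half}.
\end{proof}

Together with Theorem \ref{orb}, this proves Theorem \ref{A} i). It also gives the first assertion of Theorem \ref{B}.

\begin{corollary}\label{which}
A nilpotent orbit $\cO\subset\g_1$ meets an element of $\Iab$ if and only if $\g_2(\ge4)=0$. In this case $\g_1(\ge2)\in\Iab$ for the dominant characteristic.
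\end{corollary}
\begin{proof}
The condition is necessary by Theorem \ref{line}. If it holds, then $\g_1(\ge2)$ is abelian and $B_0$-stable, and it meets $\cO$.
\end{proof}

\begin{example}\label{sl3}
Let $m$ be even and let $(x,h,y)$ be a principal triple in $\mathfrak{sl}_3$. Let $\omega$ be the outer involution fixing the triple, and put $\sigma=\omega\exp(\frac{\pi i}{m}\ad h)$. Then $\sigma$ has order $m$. For the root of unity $e^{2\pi i/m}$ we have $x\in\g_1$ and $\g(4)\subset\g_{2+m/2}$. So an element of $\Iab$ contains an element of height four.
\end{example}

\section{The complexity of $G_0\fa$}\label{s5}

By Lemma \ref{std}, it remains to prove Theorem \ref{A} ii) for an orbit $\cO$ of height four. Let $h$ be its dominant characteristic and put $B_L=B_0\cap L$.

The subalgebra $\g_1(\ge2)\in\Iab$ has an open $B_0$-orbit. Projecting its representative from Theorem \ref{orb} to $\g_1(2)$, we find an orthogonal set $S$ such that $B_Lx_S$ is open in $\g_1(2)$. Then $x_S\in\cO$, and $h$ is a characteristic of $x_S$. As $h\in[x_S,\g_{-1}]$, it is orthogonal to the centralizer of $x_S$ in $\ft_0$. So $h$ lies in the span of $\ov S$, and $(\gamma,h)=2$ on $S$ gives $h=h_S$.

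Let $H$ be the stabilizer of $x_S$ in $B_L$, and let $T_S$ be the identity component of $H\cap T_0$. By Lemma \ref{std},
\begin{equation}\label{red}
c_{G_0}(\cO)=\text{the least codimension of an $H$-orbit in }\g_1(3)\oplus\g_1(4).
\end{equation}
We keep the notation of Section \ref{s4}, and omit bars on the elements of $S$ when working in $\ft_0$. Let $S_+$ be the set of elements of $S$ not orthogonal to $\theta$. Let $\widehat\theta$ be the root of degree $2+m/2$ above $\theta$.

\subsection{The weights of $\g(3)$}
Let $\mu$ be a weight of $\g(3)$. Since $\g$ is generated as a $\g(<0)$-module by the line $\g(4)$, we have $\g(3)=[\g(-1),\g(4)]$. As $\theta$ is long, $\mathfrak{sl}_2$-theory for $\theta$ gives $(\mu,\theta)=1$. Since $\|\mu\|$ is odd and at most $4$, all $c_\gamma(\mu)$ are nonnegative. By \eqref{bessel} they add up to $2$ on $S_+$. So exactly one $\gamma_\mu\in S\setminus S_+$ is not orthogonal to $\mu$, and there is an orthogonal decomposition
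\[\mu=\tfrac12\theta+u+\tfrac12\gamma_\mu+p,\qquad u\in\operatorname{span}(S_+),\quad p\perp S.\]
The torus $T_S$ acts on the weight space of $\mu$ through the character $p$.

We call the vectors $\frac12\theta\pm u+\frac12\gamma_\mu\pm p$ the \emph{variants} of $\mu$. They are weights of $\g(3)$. Indeed, if $\beta$ lies above $\mu$, then:
\begin{enumerate}
\item[(V1)] $\beta^*$ lies above the variant $\mu^*$ with $p$ negated, and $\nu(\beta^*)=-\nu(\beta)$;
\item[(V2)] $\beta^\flat=r_{\widehat\theta}\tau_{S_+}\beta$ lies above the variant $\mu^\flat$ with $u$ negated, and $\nu(\beta^\flat)=\nu(\beta)+m/2$.
\end{enumerate}
In particular, $p=0$ implies that $d_\mu$ divides the odd number $2\nu(\beta)$, and $u=0$ implies that $d_\mu$ divides $m/2$.

\begin{lemma}\label{types}
Either $\mu$ is long and $|u|^2=|p|^2=\frac12$, or $|\mu|^2=1$, $|u|^2+|p|^2\le\frac14$ and one of $u,p$ vanishes.
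\end{lemma}
\begin{proof}
The system $\Phi$ is not of type $G_2$, since there \eqref{bessel} forces $|S_+|=2$ and $S=S_+$. As $|\mu|^2>\frac12$, we get $|\mu|^2\in\{1,2\}$. The products of $\mu$ with $\mu^\flat$, $\gamma_\mu$ and $\mu^*$ are multiples of $|\mu|^2/2$. Hence $|u|^2$, $|\gamma_\mu|^2/4$ and $|p|^2$ are multiples of $|\mu|^2/4$. Their sum is $|\mu|^2-\frac12$, and the middle one is positive. This settles the case $|\mu|^2=1$. If $\mu$ is long, then $d_\mu=m$ is even, so $u\ne0$ and $p\ne0$. All three numbers are then $\frac12$.
\end{proof}

\begin{lemma}\label{var}
Let $\mu,\mu'$ be weights of $\g(3)$ with $(p,p')\ne0$. Then $\mu'$ is a variant of $\mu$.
\end{lemma}
\begin{proof}
Replacing $\mu'$ by a variant, assume that $(p,p')>0$ and $(u,u')\ge0$. We show that $\mu=\mu'$. If both are short, then $(\mu,\mu')$ is a multiple of $\frac12$ larger than $\frac12$, and we are done.

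Otherwise we may assume that $\mu$ is long. Then $2(p,p')=(\mu,\mu')-(\mu,\mu'^*)$ is a positive integer. By Lemma \ref{types}, $\mu'$ is long and $p=p'$. Thus
\[(\mu,\mu')=1+(u,u')+\tfrac14(\gamma_\mu,\gamma_{\mu'}).\]
If $\mu\ne\mu'$, this forces $(u,u')=0$ and $\gamma_\mu\ne\gamma_{\mu'}$, and $\mu-\mu'\in\Phi$. On $S_+$ the integers $c_\gamma(\mu-\mu')$ have sum zero and do not all vanish, since $u\ne u'$. Hence $\|\mu-\mu'\|=4$, and $\mu-\mu'$ is $W_S$-conjugate to $\theta$. This is impossible, because $\gamma_\mu$ is orthogonal to $\theta$ and not to $\mu-\mu'$.
\end{proof}

Now let $\mu$ be a weight of $\g_1(3)$. This means that some root above $\mu$ has $\nu=-\frac12$. By (V1) and (V2), the other variants carry roots with $\nu$ equal to $\frac12$, $\frac m2-\frac12$ and $\frac m2+\frac12$. Comparing with (R2), we obtain the following.
\begin{enumerate}
\item[(a)] If $\mu$ is long and $m>2$, no other variant is a weight of $\g_1$. If $\mu$ is long and $m=2$, exactly one is, namely the one with both $u$ and $p$ negated.
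\item[(b)] If $\mu$ is short, and either $p=0$ or another variant is a weight of $\g_1$, then $d_\mu=1$. Since $m$ is even and $k\le3$, this forces $m=2$.
\end{enumerate}

\subsection{Proof of Theorem \ref{A} ii)}
Let $m>2$. Then $\g_1(4)=0$ by Theorem \ref{line}. By Lemma \ref{var}, (a) and (b), the characters $p$ of $T_S$ on the weight lines of $\g_1(3)$ are nonzero and pairwise orthogonal. So $T_S$ has an open orbit in $\g_1(3)$, and $\cO$ is spherical by \eqref{red}.

Let $m=2$. We first determine $\operatorname{Lie}H$. Since $\g_2(4)=0$, the space $\g_{-1}(-2)\oplus\fl\oplus\g_1(2)$ is a module for the triple of $x_S$. The Weyl element of the triple therefore induces an involution $\vartheta$ of $\fl$, whose fixed space is the centralizer of $x_S$ in $\fl$. It acts on $\ft_0$ as $\tau_S$.

Openness of $B_Lx_S$ means that $\fb_L+\fl^\vartheta=\fl$. Taking orthogonal complements, the nilradical $\fn_L$ of $\fb_L$ contains no nonzero vector negated by $\vartheta$. If $\alpha$ and $\vartheta\alpha$ are both roots of $\fn_L$, we conclude that $e_\alpha-\vartheta e_\alpha=0$. Since $\operatorname{Lie}H\subset\fb_L\cap\vartheta\fb_L$, it follows that
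\begin{equation}\label{LieH}
\operatorname{Lie}H=\operatorname{Lie}T_S\oplus\operatorname{span}\{e_\alpha\mid\alpha\text{ a root of }\fn_L,\ \alpha\perp S\}.
\end{equation}

Next, every short weight $\mu$ of $\g_1(3)$ has $p=0$. Otherwise $u=0$, so $d_\mu=1$ and $\mu^*$ is a weight of $\g_1$. As $(\mu,\mu^*)=\frac12$, the difference $\alpha=2p$ is a root of $\fl$ orthogonal to $S$. Both $\theta$ and $\mu$ are weights of $\g_1$, hence so is $-r_\mu\theta=2\mu-\theta=\gamma_\mu+\alpha$. Applying $r_\alpha$, so is $\gamma_\mu-\alpha$. Thus neither $e_\alpha$ nor $e_{-\alpha}$ centralizes $x_S$, against \eqref{LieH}.

The vectors $e_\alpha$ in \eqref{LieH} kill the line $\g_1(4)$. They also kill $\g_1(3)$. Suppose instead that $\mu$ and $\mu'=\mu+\alpha$ are weights of $\g_1(3)$; they have the same $u$ and the same $\gamma_\mu$. They are not both short, since $p\ne p'$. By Lemma \ref{types} both are then long, and $(\mu,\mu')=\frac32+(p,p')$ is an integer. So $(p,p')\ne0$, and Lemma \ref{var} and (a) give $u=-u$, which is false.

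Hence the identity component of $H$ acts on $\g_1(3)\oplus\g_1(4)$ through $T_S$. It acts trivially on $\g_1(4)$ and on the short weight spaces. By Lemma \ref{var} and (a), the long weights give $n_\ell/2$ mutually orthogonal pairs of characters $\pm p$. So \eqref{red} equals $(1+n_s+n_\ell)-n_\ell/2$. \qed

\begin{example}\label{sym}
Let $\g=\mathfrak{sl}_n$ and $\g_0=\mathfrak{so}_n$, and let $x$ be a symmetric matrix of Jordan type $(3,2^r,1^{n-3-2r})$. Then $\g(4)=\mathbb Cx^2\subset\g_1$, so Corollary \ref{which} applies. The weights of $\g_1(3)$ are the $r$ short weights $\varepsilon_1+\varepsilon_j$ with $2\le j\le r+1$. Thus $G_0x$ has complexity $r+1$.
\end{example}

\section{Classification of the non-spherical subalgebras}\label{s6}

\subsection{The smallest subalgebra meeting an orbit}
Let $\cO$ be as in Corollary \ref{which}, with dominant characteristic $h$. Let $\rho_L$ be half the sum of the positive roots of $\fl$. Put
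\[S_\cO=\{\gamma\text{ a weight of }\g_1\mid(\gamma,h)=2,\ (\gamma,\rho_L)=0\},\]
and let $\fa_\cO$ be the $B_0$-submodule generated by the $e_\gamma$ with $\gamma\in S_\cO$. It lies in $\g_1(\ge2)$, so $\fa_\cO\in\Iab$.

The next statement completes the proof of Theorem \ref{B}. It extends the uniqueness of the maximal orthogonal antichain in \cite[Proposition 4.12]{GMP}. For $m=1$, compare the minimal $B$-orbits of \cite{BP}.

\begin{theorem}\label{minimal}
The set $S_\cO$ is orthogonal, $x_{S_\cO}\in\cO$, $h_{S_\cO}=h$ and $G_0\fa_\cO=\ov\cO$. An element of $\Iab$ meets $\cO$ if and only if it contains $\fa_\cO$.
\end{theorem}
\begin{proof}
Let $\fa$ meet $\cO$. Among the orthogonal sets $S\subset N(\fa)$ with $x_S\in\cO$, choose one with $\ell^*(S)$ minimal. If a simple root $\alpha$ of degree zero were a descent of $\tau_S$, then $G_\alpha$ would act through $G_0$, and Lemma \ref{desc} would give $x_{S^-}\in\cO$. So $\tau_S$ sends the positive roots of degree zero to positive roots.

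For such a root $\alpha$ we have $\deg\tau_S\alpha=-(\alpha,h_S)$. Hence $h_S$ is dominant, that is, $h_S=h$. Moreover $\tau_S$ permutes the positive roots of $\fl$, so it fixes $\rho_L$. Since it negates every $\gamma\in S$, we get $S\subset S_\cO$.

Conversely, let $\beta\in S_\cO$. As $(\beta,h_S)>0$, some $\gamma\in S$ has $(\beta,\gamma)>0$. If $\beta\ne\gamma$, then $\beta-\gamma$ is a root of $\fl$ orthogonal to $\rho_L$, which is impossible. Thus $S=S_\cO$, and $\fa\supset\fa_\cO$. The remaining claims follow from $x_{S_\cO}\in\fa_\cO\subset\g_1(\ge2)$, since $G_0\fa_\cO$ is closed.
\end{proof}

\subsection{Critical weights}
From now on $m$ is even and $m>2$. We call a long weight $\theta$ of $\g_{2+m/2}$ \emph{critical} if it is dominant and $2\theta$ is the characteristic of a nilpotent orbit $\cO_\theta\subset\g_1$. For this orbit, $\g(\ge4)$ is the weight space of $\theta$, a line in $\g_{2+m/2}$. So $\cO_\theta$ has height four and Theorem \ref{minimal} applies to it.

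If $x_S\in\fa$ has height four, then $x_{S_+}\in\fa$ has characteristic $2\theta$ by \eqref{bessel}, and $\theta$ is $W_0$-conjugate to a critical weight. Therefore
\begin{equation}\label{reduce}
\fa\text{ is not $G$-spherical}\iff\fa\supset\fa_{\cO_\theta}\text{ for some critical }\theta.
\end{equation}

Let $\theta$ be critical, and put $S=S_{\cO_\theta}$ and $D=\sum_{\gamma\in S}\gamma^\vee$. Let $I$ be the support of $D$ in the affine diagram, and let $J$ be the set of nodes with odd dual label.

\begin{lemma}\label{supp}
We have $D+k\delta=2\widehat\theta$ and $J\subset I$. The set $I$ is a proper subset of the diagram, and $(\alpha_i,\theta)=s_i$ for all $i\in I$.
\end{lemma}
\begin{proof}
Each $\gamma\in S$ has $(\gamma,\theta)=1=\deg\gamma$, and $\ov D=2\theta$. So $\deg D=(D,\theta)=4$, and the first equality follows from \eqref{delta}. The root $\widehat\theta$ is its own coroot. Hence the coefficient of $\alpha_i^\vee$ in $D$ has the parity of $a_i^\vee$, and $J\subset I$.

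We claim that $\nu(\alpha_i)=s_i-(\alpha_i,\theta)\ge0$ for all $i$. For $s_i=0$ this is dominance, and for $s_i\ge2$ it is clear. For $s_i=1$ it could fail only if $\ov\alpha_i=\theta$, which would give $1\equiv2+m/2\pmod m$. As $\nu(D)=0$, the function $\nu$ vanishes on $I$. As $\nu(k\delta)=m$, the set $I$ is proper.
\end{proof}

\begin{theorem}\label{unique}
There is at most one critical weight.
\end{theorem}
\begin{proof}
Let $\theta,\theta'$ be critical, with data $S,D,I$ and $S',D',I'$. Put $M=I\cap I'\supset J$. By Lemma \ref{supp}, a root $\beta$ supported in $M$ satisfies $(\beta,\theta)=(\beta,\theta')=\deg\beta$. We first construct an orthogonal set $E$ of roots of degree one, supported in $M$, such that
\[c(E):=\sum_{\beta\in E}\deg\beta^\vee\ge2.\]

Since $J$ is not the whole diagram, the tables of \cite{Kac} show that the diagram is a tree with at most one leaf outside $J$. Contract each component of $M$ to a point. The resulting tree has at least two leaves, and at most one of them is a node outside $M$. So some component $\Sigma$ of $M$ has exactly one neighbour. By symmetry, assume that this neighbour is not in $I'$. Then $\Sigma$ is a component of $I'$.

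Let $E$ be the nonempty set of elements of $S'$ supported in $\Sigma$. If $c(E)\ge2$ we are done. Otherwise $E$ consists of one long root $\beta$. Choose $j\in\Sigma$ with $s_j=1$. Then $(\alpha_j,\beta)=(\alpha_j,D')=2$, so $\beta=\alpha_j$ and $\Sigma=\{j\}$. The coefficient of $\alpha_j^\vee$ in $D'$ is $1$, so $j\in J$. Since $m=\sum a_i^\vee\deg\alpha_i^\vee$ is even, some other $i\in J$ has $\deg\alpha_i^\vee$ odd. Then $s_i=(\alpha_i,\theta')$ is odd, hence equal to $1$. Also $\alpha_i\perp\alpha_j$, because $i\in I'\setminus\Sigma$. We take $E=\{\alpha_i,\alpha_j\}$.

Now $\theta$ and $\theta'$ have the same projection $b=\frac12\sum_{\beta\in E}\ov\beta^\vee$ on the span of $\ov E$, and $|b|^2=c(E)/2\ge1$. By the Cauchy--Schwarz inequality,
\[(\theta,\theta')\ge|b|^2-(2-|b|^2)\ge0.\]
Equality throughout would give $c(E)=2$ and $\theta+\theta'=2b$. Then $\tau_E\widehat\theta=\widehat\theta-\sum_{\beta\in E}\beta^\vee$ would be a root of degree $m/2$ above $-\theta'$. By (R2), $m/2\equiv-2-m/2\pmod m$, which is false for $m>2$.

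So $(\theta,\theta')>0$. If $\theta\ne\theta'$, then $\widehat\theta-\widehat\theta'$ is a root of degree zero whose reflection exchanges $\theta$ and $\theta'$. This is impossible, as both are dominant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} iii)]
For odd $m$ this follows from part i), and for $m=2$ from \cite[Corollary 6.4, Theorems 6.5 and 6.7]{GMP}. For even $m>2$, combine \eqref{reduce} and Theorem \ref{unique}, with $\ov\fa=\fa_{\cO_\theta}$.
\end{proof}

\subsection{A criterion in terms of Kac coordinates}
For a proper set of nodes $I$, define $D_I\in\operatorname{span}\{\alpha_i\mid i\in I\}$ by $(\alpha_i,D_I)=2s_i$ for $i\in I$.

We say that a connected proper subdiagram $C$ is of \emph{tube type} if it carries exactly one nonzero Kac coordinate, equal to $1$, at a node which has coefficient one in the highest root of $C$ and is fixed by the opposition involution of $C$. Up to symmetry, the marked diagrams are
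\[(A_{2q-1},\alpha_q),\ (B_q,\alpha_1),\ (C_q,\alpha_q),\ (D_q,\alpha_1),\ (D_{2q},\alpha_{2q}),\ (E_7,\alpha_7).\]
In these cases Harish-Chandra's strongly orthogonal roots have degree one, and their coroots add up to $D_C$ \cite[Section 4.4]{GMP}.

\begin{theorem}\label{crit}
Let $m>2$ be even. Some element of $\Iab$ is not $G$-spherical if and only if there is a proper set of nodes $I$, with all components of tube type, such that $\frac12(D_I+k\delta)$ is a long real root.
\end{theorem}
\begin{proof}
Let $\theta$ be critical, and let $I$ be as in Lemma \ref{supp}. Then $D=D_I$ and $\frac12(D_I+k\delta)=\widehat\theta$. Let $C$ be a component of $I$. A root $\beta$ supported in $C$ has degree $(\beta,\theta)$. This cannot be $2$, since no root above $\theta$ has degree $2$. As $C$ supports an element of $S$, its highest root has degree exactly one. So $C$ has a single nonzero coordinate, equal to $1$, at a node of coefficient one. The product of the reflections in the elements of $S$ supported in $C$ negates $D_C$. Since $D_C$ is a multiple of the fundamental coweight of the marked node, the opposition involution fixes that node.

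Conversely, given $I$, let $S$ be the union of the Harish-Chandra sets of its components. It is a strongly orthogonal set of roots of degree one, so $x_S\in\g_1$ has characteristic $\ov{D_I}=2\theta$, where $\theta$ is the restriction of $\frac12(D_I+k\delta)$. We have $\deg D_I=\frac12(D_I,D_I)=4$. Hence $\theta$ is a long weight of $\g_{2+m/2}$, and it is $W_0$-conjugate to a critical weight.
\end{proof}

\begin{example}
Consider the principal grading, for which $k=1$ and all $s_i=1$, so that $B_0=T_0$. Components of tube type are single nodes, and parity forces $I=J$. In types $A$ and $C$ all dual labels equal $1$, so every $\fa$ is $G$-spherical. In the other types the tables show that $I=J$ satisfies the criterion. There $\fa$ fails to be $G$-spherical exactly when it contains the root vectors of all nodes with odd dual label.
\end{example}

\end{document}
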